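\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\MP}{\textsc{Marginal Pricing}}
\newtcolorbox{algorithmbox}[1]{colback=black!2,colframe=black!55,
  boxrule=.55pt,title={#1},fonttitle=\bfseries}

\title{Marginal Pricing for Exact Edge-Weighted Matching\\ with Random Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
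We determine how much information about the future an online algorithm needs
to compute a maximum-weight bipartite matching when vertices arrive in random
order. Edge weights are arbitrary, and all decisions are irrevocable. The
answer is \(\pi^2/6\) nats, or about \(2.373\) bits, per edge of a largest
matching. We give a polynomial-time algorithm that attains this bound and a
lower bound with the same constant. In adversarial order, \(\log_2 n!\) bits are
needed even without weights (Miyazaki, 2014). Without advice, our algorithm
finds the exact optimum with probability at least \(e^{-\pi^2\nu/6}\), where
\(\nu\) is the matching number.

We also separate random arrivals from oblivious matching. Every oblivious
algorithm, including \textsc{Ranking} and \textsc{Harmonic Ranking}, finds a
perfect matching with probability at most \(n^{-n/2+o(n)}\) on some unweighted
graph that has one. The results concern exact optimality. They do not improve
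the competitive ratio \(0.698\) known for vertex-weighted random arrivals.

Our algorithm prices each free vertex by its marginal value to the earlier
arrivals. An alternating-path argument shows that, at these prices, a vertex
reserved for the future can mislead at most one of the vertices seen so far.
\end{abstract}

\noindent\textbf{Keywords:} online matching, random arrivals, oblivious
matching, secretary problem, advice complexity.

\section{Introduction}

\paragraph{Matching with random arrivals.}
A bipartite graph has a known offline side \(L\) and \(n\) online vertices,
which arrive in uniformly random order. Each arrival reveals its incident edges
and their weights. It must then be matched to a free neighbor or rejected, and
the decision is final. The algorithm knows \(n\).

The best competitive ratio known for unweighted and vertex-weighted graphs is
\(0.698\), due to Peng and Tang~\cite{PT}. Like the earlier guarantees for
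\textsc{Ranking}~\cite{KMT,MY}, it is achieved by an \emph{oblivious}
algorithm: one that can be run by probing pairs and committing to every edge
found between two free vertices. An online algorithm sees much more. At each
step it holds the full neighborhoods of a uniformly random subset of the online
side. How much is this sample worth?

We answer this question for the task of computing an optimal matching. For an
algorithm \(\mathcal A\), an instance \(G\) and an arrival order \(\sigma\),
let \(p(G,\sigma)\) be the probability over the algorithm's coins that it
outputs a maximum-weight matching. Define the \emph{information cost}
\[
 \cost(\mathcal A,G):=\E_\sigma\Bigl[\ln\frac1{p(G,\sigma)}\Bigr].
\]
By Jensen's inequality, the algorithm succeeds with probability at least
\(e^{-\cost(\mathcal A,G)}\). The cost also measures the advice needed to
succeed with certainty, as Corollary~\ref{cor:advice} shows.

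For a set \(S\) of online vertices and a set \(B\subseteq L\), let \(\mu(S,B)\)
be the maximum-weight matching between them, with ties resolved as in
Section~\ref{sec:ties}. Let \(f(S,B)\) be its weight.

\begin{algorithmbox}{Marginal Pricing}
Let \(v\) be the \(k\)-th arrival and \(S\) the set of the first \(k\)
arrivals. Let \(C\) be the matching built so far and \(A\) the set of offline
vertices it covers. Give each free neighbor \(u\) of \(v\) the price
\[
 p_u:=f(S-v,A+u)-w(C).
\]
Call \(u\) \emph{consistent} if \(C+uv=\mu(S,A+u)\). List the consistent
neighbors in decreasing order of the utility \(w_{uv}-p_u\). Go down the list,
flipping for each entry an independent coin that shows heads with probability
\(k/n\). Match \(v\) to the first entry with heads. If there is none, reject
\(v\).
\end{algorithmbox}

Write \(\nu(G)\) for the largest number of edges in a matching of \(G\).

\begin{theorem}\label{thm:main}
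\MP{} runs in polynomial time, and on every edge-weighted instance \(G\),
\[
 \cost(\MP,G)\le\frac{\pi^2}{6}\,\nu(G).
\]
Conversely, for every \(\nu\ge1\) and \(\varepsilon>0\), every randomized
online algorithm has cost at least \((\pi^2/6-\varepsilon)\nu\) on some instance
with matching number \(\nu\).
\end{theorem}

The upper bound does not depend on the weights or on the number of unmatched
vertices on either side. The lower bound uses \(\nu\) disjoint secretary
problems. Thus deciding both whom to accept and where to assign them is no
harder, in the worst case, than deciding whom to accept when each arrival has
only one neighbor.

\paragraph{Consequence for advice complexity.}
In the advice model~\cite{BKKKM}, an oracle that knows the entire input
sequence writes an infinite binary tape. A deterministic online algorithm reads
a prefix of the tape as it runs. In adversarial order, \(\lceil\log_2 n!\rceil\)
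bits are necessary and sufficient to compute a maximum unweighted
matching~\cite{Miyazaki}. Random order removes the logarithmic factor, even
with edge weights.

\begin{corollary}\label{cor:advice}
A deterministic polynomial-time online algorithm always outputs a
maximum-weight matching and reads at most
\[
 \frac{\pi^2}{6\ln2}\,\nu(G)+2
\]
advice bits in expectation over the arrival order. The constant
\(\pi^2/(6\ln2)\approx2.373\) is optimal, regardless of running time.
\end{corollary}

\paragraph{Separation from oblivious matching.}
No oblivious algorithm has such a guarantee. This holds without weights, and
even if the probes are chosen adaptively.

\begin{theorem}\label{thm:oblivious}
Let \(\ell:=\lfloor\log_2n\rfloor+1\). For every randomized oblivious algorithm
there is an unweighted graph, with \(n\) vertices on each side and a perfect
matching, on which the algorithm outputs a perfect matching with probability at
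most
\[
 \Bigl(\frac{2e^2\ell^3}{\sqrt n}\Bigr)^{n}=n^{-n/2+o(n)}.
\]
\end{theorem}

Under random arrivals, \textsc{Ranking} and the online form of \textsc{Harmonic
Ranking} have the same output distribution as oblivious
algorithms~\cite[Section~7]{PT}. Their worst-case information cost is therefore
at least \((1/2-o(1))\,n\ln n\), while that of \MP{} is at most \(1.645\,n\).

\subsection{Technical overview}

\paragraph{Leaving one vertex out.}
Suppose that all earlier decisions agree with the optimum. The state of the
algorithm then depends on the set of earlier arrivals but not on their order.
Given the set \(S\) of the first \(k\) arrivals, the last one is uniform in
\(S\). It therefore suffices to bound a sum over \(v\in S\), in which each term
is the cost of predicting the partner of \(v\) from the partners of \(S-v\).

\paragraph{One mistake per reserved vertex.}
Call an offline vertex \emph{reserved} if the optimum matches it to a future
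arrival. We show that only reserved vertices can precede the correct decision
in a list, and that each does so for at most one choice of \(v\in S\). That
choice is the first online vertex on the best alternating path starting at the
reserved vertex. For a vertex off this path, the path makes the price too high.
For a later vertex on the path, it shows that the direct edge is inconsistent.

At time \(t=k/n\), each optimal edge thus causes one required head if its online
endpoint has arrived, and at most one required tail otherwise. Its expected
contribution to the sum is at most the binary entropy \(h(t)\). Averaging over
the last arrival and summing over time gives at most
\(\int_0^1h(t)/t\,\mathrm dt=\pi^2/6\).

\paragraph{Why probing cannot do the same.}
On a triangular graph, the failed probes of a successful run define a partial
order on the matching edges. Large antichains allow a short description of the
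matching. In their absence, the order has few linear extensions. In both cases
the algorithm can succeed on only a small fraction of the labelings.

\subsection{Further related work}

\paragraph{Competitive ratios.}
Karp, Vazirani, and Vazirani~\cite{KVV} introduced \textsc{Ranking} and the
triangular instance. For unweighted random arrivals, the optimal ratio lies
between \(0.698\)~\cite{PT} and \(1-e^{1-e}\approx0.8206\), which is the optimal
ratio for a known Poisson arrival law~\cite{DFM}. With arbitrary edge weights
and no disposal, the optimal ratio is \(1/e\), by Kesselheim, Radke, T\"onnis,
and V\"ocking~\cite{KRTV}. Their algorithm is the closest precursor of ours. It
also solves matching problems on the observed prefix, and its analysis treats
the last arrival as a uniform member of that prefix.

\paragraph{Advice.}
In adversarial order, D\"urr, Konrad, and Renault~\cite{DKR} showed that a
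\((1-\varepsilon)\)-approximate unweighted matching can be computed with
\(O(n/\varepsilon^5)\) advice bits and requires \(\Omega(n\log(1/\varepsilon))\).
Corollary~\ref{cor:advice} has no dependence on \(\varepsilon\). The conversion
between success probability and advice is standard arithmetic
coding~\cite{CT}. Mikkelsen~\cite{Mikkelsen} develops entropy methods for advice
lower bounds.

\paragraph{Other tools.}
Our prices are marginal values of the kind used in Vickrey--Clarke--Groves
payments for the assignment problem~\cite{Leonard}. Leave-one-out analysis is
classical in learning theory~\cite{HLW}. The Pareto prior in our lower bound is
a known device for the secretary problem; see Ferguson~\cite{Ferguson}. Peeling
antichains to estimate the information in a partial order appears in the work
of Cardinal et al.~\cite{CFJJM}.

\subsection{Roadmap}

Section~\ref{sec:model} fixes the notation. Section~\ref{sec:paths} proves the
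alternating-path lemma, and Section~\ref{sec:upper} derives the upper bounds.
Section~\ref{sec:lower} shows that the constant is optimal.
Section~\ref{sec:oblivious} proves the separation from oblivious matching.
Section~\ref{sec:bundles} extends the upper bound, without the running-time
guarantee, to arbitrary valuations on bundles. Section~\ref{sec:discussion}
discusses what remains open.

\section{Optimal matchings and their restrictions}\label{sec:model}

\subsection{Model and notation}

An instance is a tuple \(G=(L,R,E,w)\), with \(|R|=n\), edge set
\(E\subseteq L\times R\), and a positive weight \(w_{uv}\) on each edge. It is
fixed before the arrival order is drawn. Vertices carry distinct names from a
totally ordered set. Our algorithm uses names only to break ties, while the
lower bounds allow any use of them. Running times refer to rational weights.

We write \(S-v\) and \(B+u\) for removing and adding one element. For a matching
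\(M\) and a set \(S\subseteq R\), let \(M|_S\) be the set of its edges incident
to \(S\), and let \(M(S)\) be the set of their offline endpoints. The binary
entropy is
\[
 h(t):=t\ln\frac1t+(1-t)\ln\frac1{1-t},\qquad h(0)=h(1)=0.
\]
We use the convention \(0^0=1\).

\subsection{Tie-breaking}\label{sec:ties}

Order the edges by the names of their endpoints. Add to each weight a positive
infinitesimal that is infinitely smaller than those of all earlier edges. Two
integer combinations of weights are then compared first by their real values,
and next lexicographically by their coefficients. A comparison involves only
the edges that occur in it, so it can be made online in polynomial time. The
Hungarian algorithm, which only adds, subtracts and compares weights, still
computes \(\mu\) and \(f\) in polynomial time.

In Sections~\ref{sec:model}--\ref{sec:upper}, all weights include this
perturbation. Distinct matchings then have distinct weights, so \(\mu(S,B)\) is
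unique. The matching \(M^\star:=\mu(R,L)\) also has maximum weight for the
original weights.

\begin{lemma}\label{lem:restriction}
If \(S\subseteq R\) and
\(M^\star(S)\subseteq B\subseteq L\setminus M^\star(R\setminus S)\), then
\(\mu(S,B)=M^\star|_S\).
\end{lemma}

\begin{proof}
The matching \(M^\star|_S\) lies between \(S\) and \(B\). A heavier one could be
combined with \(M^\star|_{R\setminus S}\) to give a matching heavier than
\(M^\star\).
\end{proof}

\section{Prices and alternating paths}\label{sec:paths}

Fix a nonempty set \(S\subseteq R\), and put
\[
 N:=M^\star|_S,\qquad B:=M^\star(S).
\]
Lemma~\ref{lem:restriction} gives \(N=\mu(S,B)\). For \(v\in S\), let
\(N_v:=M^\star|_{S-v}\) and \(B_v:=M^\star(S-v)\).

The \emph{list of \(v\)} is the list that \MP{} builds if \(v\) is the last
arrival of \(S\) and all earlier decisions agree with \(M^\star\). In that case
\(C=N_v\) and \(A=B_v\). A neighbor \(u\notin B_v\) is on the list exactly when
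\(N_v+uv=\mu(S,B_v+u)\), and its utility is
\begin{equation}\label{eq:utility}
 U_v(u):=w_{uv}+w(N_v)-f(S-v,B_v+u).
\end{equation}

\subsection{The utility of the correct decision}

Define the marginal contribution of \(v\) by
\begin{equation}\label{eq:beta}
 \beta_v:=w(N)-f(S-v,B).
\end{equation}
Say that \(u\in L\setminus B\) \emph{misleads} \(v\) if \(u\) is on the list of
\(v\) and \(U_v(u)\ge\beta_v\).

\begin{lemma}\label{lem:correct}
If \(N\) matches \(v\) to \(u^\star\), then \(u^\star\) is on the list of \(v\),
and every entry before it misleads \(v\). If \(N\) leaves \(v\) unmatched, then
every entry on the list misleads \(v\).
\end{lemma}

\begin{proof}
In the first case \(N_v+u^\star v=N=\mu(S,B)\) and \(B_v+u^\star=B\). Thus
\(u^\star\) is consistent, and \eqref{eq:utility} gives
\(U_v(u^\star)=\beta_v\). Every earlier entry lies outside \(B\) and has at
least this utility.

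In the second case \(N_v=N\), \(B_v=B\) and \(\beta_v=0\). For a consistent
neighbor \(u\), we have \(U_v(u)=f(S,B+u)-f(S-v,B+u)\ge0\).
\end{proof}

\subsection{A free vertex misleads at most one arrival}

For an edge set \(P\), write \(\gain(P):=w(P\setminus N)-w(P\cap N)\).

\begin{lemma}\label{lem:one}
Every \(u\in L\setminus B\) misleads at most one vertex of \(S\). If \(M^\star\)
leaves \(u\) unmatched, then \(u\) misleads none.
\end{lemma}

\begin{proof}
Assume that \(u\) has a neighbor in \(S\), since otherwise there is nothing to
prove. For each such neighbor \(v\), the matching
\(K_v:=\mu(S-v,B)+uv\) lies between \(S\) and \(B+u\). By~\eqref{eq:beta},
\begin{equation}\label{eq:Kv}
 w(K_v)=w(N)+w_{uv}-\beta_v.
\end{equation}

Suppose first that \(M^\star\) leaves \(u\) unmatched. Then \(N=\mu(S,B+u)\) by
Lemma~\ref{lem:restriction}, so \(w(K_v)<w(N)\) and hence \(w_{uv}<\beta_v\).
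Since \(f(S-v,B_v+u)\ge w(N_v)\), we get \(U_v(u)\le w_{uv}<\beta_v\). Thus
\(u\) misleads no vertex.

In general, let \(K\) be the heaviest matching between \(S\) and \(B+u\) among
those that cover \(u\). Let \(v_0\) be the partner of \(u\) in \(K\). We show
that \(u\) misleads no neighbor \(v\in S-v_0\).

Let \(P\) be the component of \(N\mathbin\triangle K\) containing \(u\). It is a
path that starts with \(uv_0\) and enters each of its online vertices along an
edge of \(K\). Switching \(N\) along any other component gives a matching
between \(S\) and \(B\), so every other component has nonpositive gain. Also
\(K_v\ne K\), and \(K_v\) covers \(u\). Together with~\eqref{eq:Kv}, this gives
\begin{equation}\label{eq:path}
 \gain(P)\ge w(K)-w(N)>w(K_v)-w(N)=w_{uv}-\beta_v.
\end{equation}

\emph{Case 1: \(v\) is not on \(P\).}
The \(N\)-partner of \(v\), if there is one, is not on \(P\) either. Therefore
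\(N_v\mathbin\triangle P\) is a matching between \(S-v\) and \(B_v+u\), of
weight \(w(N_v)+\gain(P)\). By \eqref{eq:utility} and~\eqref{eq:path},
\[
 U_v(u)\le w_{uv}-\gain(P)<\beta_v.
\]

\emph{Case 2: \(v\) is on \(P\).}
Split \(P\) into the path \(P_1\) from \(u\) to \(v\) and the remainder \(P_2\).
The remainder is empty if \(N\) leaves \(v\) unmatched, and otherwise begins
with the \(N\)-edge of \(v\). In both cases \(N\mathbin\triangle P_2\) is a
matching between \(S-v\) and \(B\). Hence \(\gain(P_2)\le-\beta_v\), and
\eqref{eq:path} yields
\[
 \gain(P_1)=\gain(P)-\gain(P_2)>w_{uv}.
\]
The path \(P_1\) is augmenting for \(N_v\). Thus
\(N_v\mathbin\triangle P_1\) is a matching between \(S\) and \(B_v+u\) that is
heavier than \(N_v+uv\). So \(u\) is inconsistent and is not on the list of
\(v\).
\end{proof}

\section{The upper bound}\label{sec:upper}

For \(v\in S\), let \(q(S,v)\) be the probability that \MP{} treats \(v\) as
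\(M^\star\) does, when \(v\) is the last arrival of \(S\) and the current
matching is \(M^\star|_{S-v}\). Write \(s:=|M^\star|\).

\begin{lemma}\label{lem:product}
For every nonempty \(S\subseteq R\), with \(t:=|S|/n\) and
\(a:=|M^\star(S)|\),
\begin{equation}\label{eq:product}
 \prod_{v\in S}q(S,v)\ge t^{a}(1-t)^{s-a}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:correct}, the correct decision for \(v\) requires tails only
on entries that mislead \(v\). It also requires one head if \(M^\star\) matches
\(v\). Over all \(v\in S\), there are \(a\) required heads. By
Lemma~\ref{lem:one}, there is at most one required tail for each of the \(s-a\)
vertices of \(M^\star(R\setminus S)\), and there are no others.
\end{proof}

\begin{lemma}\label{lem:zeta}
Let \(\zeta_n:=\sum_{k=1}^n h(k/n)/k\). Then \(\zeta_n\le\pi^2/6\), and
\(\zeta_n\to\pi^2/6\) as \(n\to\infty\).
\end{lemma}

\begin{proof}
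Since \(h\) is concave and \(h(0)=0\), the function \(h(t)/t\) is nonincreasing.
The number \(\zeta_n\) is its right-endpoint Riemann sum. It is therefore
bounded by, and converges to,
\[
 \int_0^1\frac{h(t)}t\,\mathrm dt
 =\int_0^1\Bigl(-\ln t+\ln(1-t)-\frac{\ln(1-t)}t\Bigr)\mathrm dt
 =1-1+\sum_{j\ge1}\frac1{j^2}=\frac{\pi^2}6.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
On every instance, \(\cost(\MP,G)\le s\,\zeta_n\).
\end{proposition}

\begin{proof}
Let \(v_k\) be the \(k\)-th arrival and \(S_k:=\{v_1,\ldots,v_k\}\). For a fixed
order \(\sigma\), the algorithm outputs \(M^\star\) with probability
\[
 p^\star(\sigma):=\prod_{k=1}^nq(S_k,v_k)\le p(G,\sigma).
\]
Given \(S_k\), the vertex \(v_k\) is uniform in \(S_k\). Moreover,
\(\E|M^\star(S_k)|=st\) for \(t=k/n\). For \(k<n\), Lemma~\ref{lem:product}
therefore gives
\[
 \E\ln\frac1{q(S_k,v_k)}
 =\frac1k\,\E\sum_{v\in S_k}\ln\frac1{q(S_k,v)}
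 \le\frac1k\Bigl(st\ln\frac1t+s(1-t)\ln\frac1{1-t}\Bigr)
 =\frac{s\,h(k/n)}k.
\]
For \(k=n\), the right side of~\eqref{eq:product} is one, so the corresponding
term vanishes. Summing over \(k\) gives
\begin{equation}\label{eq:pstar}
 \E_\sigma\ln\frac1{p^\star(\sigma)}\le s\,\zeta_n.\qedhere
\end{equation}
\end{proof}

Each arrival requires at most \(2|L|\) maximum-weight matching computations.
Since \(s\le\nu(G)\), the first half of Theorem~\ref{thm:main} follows.

\begin{proof}[Proof of the upper bound in Corollary~\ref{cor:advice}]
Represent the executions of \MP{} on a fixed input sequence by half-open
subintervals of \([0,1)\). Start with the whole interval, and at each coin flip
split the current interval in proportion to the two outcome probabilities. A
single execution outputs \(M^\star\), and its interval has length
\(p^\star(\sigma)>0\). This interval contains a dyadic interval of length
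\(2^{-b}\), where \(b=\lceil\log_2(1/p^\star(\sigma))\rceil+1\). The oracle
starts the tape with the \(b\) bits that specify it.

To simulate a coin flip, the algorithm reads bits until the dyadic interval
specified so far lies within one of the two parts. It then follows that
outcome. It outputs \(M^\star\) and reads at most \(b\) bits. There are at most
\(n|L|\) flips, each with probability of the form \(k/n\), so the arithmetic
takes polynomial time. Finally, \eqref{eq:pstar} gives
\(\E[b]\le s\,\zeta_n/\ln2+2\).
\end{proof}

\section{The constant is optimal}\label{sec:lower}

Consider a random instance whose maximum-weight matching is almost surely
unique, presented in an independent uniform order. Let \(X_k\) be everything
revealed by the \(k\)-th arrival. Let \(Z_k\) be its optimal partner, or a
special symbol if it is unmatched. Entropies are in nats.

\begin{lemma}\label{lem:entropy}
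Every online algorithm \(\mathcal A\) satisfies
\[
 \E_G[\cost(\mathcal A,G)]\ge\sum_{k=1}^nH(Z_k\mid X_{\le k},Z_{<k}).
\]
\end{lemma}

\begin{proof}
Let \(q_k(\cdot\mid x_{\le k},z_{<k})\) be the law of the algorithm's \(k\)-th
decision on an input beginning with \(x_{\le k}\), conditional on its earlier
decisions being \(z_{<k}\). Choose it arbitrarily if that condition has
probability zero. Since the algorithm is online, this law does not depend on
the rest of the input. Its success probability on a given sequence is thus
\(\prod_kq_k(Z_k\mid X_{\le k},Z_{<k})\). Take logarithms and expectations. By
Gibbs' inequality, the \(k\)-th term is at least the stated conditional entropy.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main} and
Corollary~\ref{cor:advice}]
Take \(\nu\) disjoint stars, each with one offline center and \(m\) online
leaves. Fix \(\alpha>0\). Independently for each star, draw a scale \(\theta\)
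with density \(\alpha\theta^{-\alpha-1}\) on \([1,\infty)\). Given \(\theta\),
draw the \(m\) weights independently and uniformly from \((0,\theta)\). The
optimum takes the heaviest edge of each star.

Call the \(r\)-th arrival of a star \emph{critical} if its weight \(x\) is at
least one and exceeds the earlier weights in that star. By exchangeability, the
position of the largest of the first \(r\) weights is uniform and independent
of its value. A single weight is at least one with probability
\(1-\E[1/\theta]=1/(1+\alpha)\). So the \(r\)-th arrival is critical with
probability at least \(1/(r(1+\alpha))\).

At a critical arrival, all earlier leaves of the same star are known to be
unmatched in the optimum, so their values of \(Z\) add no information. The
other stars and the order of the names are independent of this star's weights.
Given \(X_{\le k}\) and \(Z_{<k}\), the density of \(\theta\) is therefore
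proportional to \(\theta^{-\alpha-1-r}\) on \([x,\infty)\). The current leaf is
matched in the optimum with conditional probability
\[
 \int_x^\infty\Bigl(\frac x\theta\Bigr)^{m-r}
 (r+\alpha)\,x^{r+\alpha}\theta^{-\alpha-1-r}\,\mathrm d\theta
 =\frac{r+\alpha}{m+\alpha}.
\]
Counting only critical arrivals in Lemma~\ref{lem:entropy}, we obtain
\[
 \E_G[\cost(\mathcal A,G)]
 \ge\frac{\nu}{1+\alpha}\sum_{r=1}^m\frac1r\,
 h\Bigl(\frac{r+\alpha}{m+\alpha}\Bigr).
\]
As \(\alpha\to0\), the right side tends to \(\nu\zeta_m\). By
Lemma~\ref{lem:zeta}, it exceeds \((\pi^2/6-\varepsilon)\nu\) for large \(m\)
and small \(\alpha\). Some instance then has at least this cost, which completes
the proof of Theorem~\ref{thm:main}.

Now take an always-optimal advice algorithm that reads \(b(G,\sigma)\) bits.
Run it on a uniformly random tape, rejecting whenever it fails to make a
feasible decision. The resulting randomized algorithm has
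\(p(G,\sigma)\ge2^{-b(G,\sigma)}\), so its cost is at most
\(\ln2\cdot\E_\sigma[b(G,\sigma)]\). The lower bound in
Corollary~\ref{cor:advice} follows.
\end{proof}

\begin{remark}\label{rem:unweighted}
Linear cost is also necessary without weights. For even \(\nu\), take \(\nu/2\)
independent gadgets with two vertices on each side. One online vertex is
adjacent to both offline vertices, and the other to a uniformly random one of
them. If the vertex of degree two arrives first, its optimal partner has
conditional entropy \(\ln2\). Lemma~\ref{lem:entropy} gives average cost at
least \((\ln2)\nu/4\).
\end{remark}

\section{Oblivious algorithms}\label{sec:oblivious}

An oblivious algorithm knows \(L\) and \(R\) but not the edges. It repeatedly
probes a pair of free vertices, and must match them if they are adjacent. We
let each probe depend on all earlier answers. This includes algorithms that fix
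a probing order in advance, as in~\cite{PT}, since pairs with a matched endpoint
can be skipped.

We use Dilworth's theorem~\cite{Dilworth}: a finite partial order whose largest
antichain has \(d\) elements can be partitioned into \(d\) chains.

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}]
Choose uniformly random enumerations \(u_1,\ldots,u_n\) of \(L\) and
\(v_1,\ldots,v_n\) of \(R\), and include the edge \(u_iv_j\) exactly when
\(i\le j\). The unique perfect matching is \(M=\{u_iv_i:1\le i\le n\}\). We
identify the instance with the pair \((M,\prec)\), where \(\prec\) orders the
edges of \(M\) by their index. There are \((n!)^2\ge(n/e)^{2n}\) instances. By
averaging over the algorithm's coins, it suffices to show that a deterministic
algorithm succeeds on at most
\begin{equation}\label{eq:count}
 (2\ell^3n^{3/2})^n
\end{equation}
of them.

\emph{The partial order of a successful run.}
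If the algorithm succeeds on \((M,\prec)\), then a probe is answered positively
exactly when its pair belongs to \(M\). The entire run is therefore determined
by \(M\). A failed probe of \(uv\) implies that the \(M\)-edge at \(v\) precedes
the \(M\)-edge at \(u\). Let \(P_M\) be the partial order on \(M\) generated by
these relations. It depends only on \(M\), and \(\prec\) is a linear extension
of it.

For \(j=\ell-1,\ldots,0\) in turn, repeatedly remove an antichain of exactly
\(2^j\) elements from what remains of \(P_M\), until none exists. The elements
removed in stage \(j\) form \emph{class \(j\)}. Every element is removed by the
end of stage zero. Class \(j\) consists of at most \(n/2^j\) removed antichains.
It contains no antichain of size \(2^{j+1}\), so it can also be partitioned into
fewer than \(2^{j+1}\) chains. Make all these choices, and number the antichains
and chains, by a fixed rule depending only on \(M\). Call class \(j\)
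\emph{wide} if \(2^j\ge\sqrt n\), and \emph{narrow} otherwise.

\emph{Encoding.}
Record the following data for a successful instance.
\begin{enumerate}
\item For each vertex, the class of its \(M\)-edge. For each of the \(n\)
positions of \(\prec\), the class of the edge in that position.
\item For each vertex in a wide class, the number of its antichain. For each
offline vertex in a narrow class, the name of its partner.
\item For each position of \(\prec\), the number of the chain containing its
edge.
\end{enumerate}
There are at most \(\ell^{3n}\) possibilities for the first item. Given that
item, the other two contribute the following factor for each edge in class
\(j\):
\[
 \Bigl(\frac n{2^j}\Bigr)^{2}2^{j+1}\le2n^{3/2}
 \quad\text{if the class is wide},\qquad
 n\,2^{j+1}\le2n^{3/2}\quad\text{if it is narrow}.
\]
The number of records is therefore at most~\eqref{eq:count}.

\emph{Decoding.}
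We simulate the algorithm and answer each probe from the record. If the two
vertices have different classes, the answer is negative. If they share a narrow
class, the recorded partner gives the answer. If they share a wide class, the
answer is positive exactly when their antichain numbers agree. Indeed, the
endpoints of an \(M\)-edge have the same number. A failed probe makes two
distinct edges comparable in \(P_M\), so they belong to different antichains.

The simulation outputs \(M\), which determines \(P_M\) and its chains. The
record specifies the positions occupied by each chain, and \(P_M\) specifies
the order within the chain. This determines \(\prec\). Distinct successful
instances thus have distinct records.
\end{proof}

\section{Arbitrary valuations}\label{sec:bundles}

The same constant holds beyond matching if we give up polynomial running time.
Let \(L\) be a finite set of items. Each of \(n\) bidders arrives in random
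order, reveals an arbitrary value for every subset of \(L\), and irrevocably
receives a possibly empty bundle of unallocated items. The objective is the sum
of the values.

Perturb the values of the bidder--bundle pairs as in Section~\ref{sec:ties}.
Let \(z^\star=(z^\star_v)_{v\in R}\) be the resulting optimal allocation, and
let \(s\) be the number of items it allocates.

\begin{theorem}\label{thm:bundles}
For arbitrary valuations, there is an online algorithm with information cost
at most \((\pi^2/6)\,s\). The constant is optimal.
\end{theorem}

\begin{proof}
For a set \(S\) of bidders, put \(t:=|S|/n\). Keep each item of \(L\)
independently with probability \(t\), and let \(Q_S\) be the law of the optimal
allocation \(z=(z_v)_{v\in S}\) of the kept items to \(S\).

Suppose \(v\) is the last arrival of \(S\). The algorithm samples \(z\) from
\(Q_S\), conditional on \(z\) agreeing with its past decisions for the bidders
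in \(S\) whose \emph{names} precede that of \(v\). It gives \(v\) the bundle
\(z_v\). If the condition has probability zero or the bundle is unavailable, it
gives \(v\) the empty bundle.

Let \(a\) be the number of items that \(z^\star\) gives to \(S\). With
probability \(t^a(1-t)^{s-a}\), all of these items are kept and none of the
items given to \(R\setminus S\) is kept. The exchange argument of
Lemma~\ref{lem:restriction} then shows that \(z=z^\star|_S\). Define
\[
 q(S,v):=Q_S\bigl(z_v=z_v^\star\bigm|
 z_{v'}=z^\star_{v'}\text{ for all }v'\in S\text{ with }v'<v\bigr).
\]
If all earlier decisions agree with \(z^\star\), the decision for \(v\) agrees
with probability at least \(q(S,v)\). By the chain rule in the order of names,
\[
 \prod_{v\in S}q(S,v)=Q_S(z^\star|_S)\ge t^a(1-t)^{s-a}.
\]
This is~\eqref{eq:product}. For a uniformly random set \(S\) of a given size, we
again have \(\E[a]=st\), so the proof of Proposition~\ref{prop:upper} applies
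unchanged. The stars of Section~\ref{sec:lower} are a special case, in which
each bidder values one specified singleton at its edge weight and every other
nonempty bundle at \(-1\). They show that the constant is optimal.
\end{proof}

For example, the bidders may be the edges of a general weighted graph, each
wanting its two endpoints. Theorem~\ref{thm:bundles} then gives information
cost at most \((\pi^2/3)\,\nu(G)\) for maximum-weight matching with random
\emph{edge} arrivals.

\section{Discussion}\label{sec:discussion}

We have determined the information cost of exact edge-weighted matching with
random arrivals, and shown that oblivious algorithms lose a logarithmic factor
even without weights.

\paragraph{Competitive ratios.}
The main question left open is whether the sample also improves the competitive
ratio. Our argument does not settle it. We analyze only executions that have
made no mistake, and on those executions the state is independent of the order
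of the earlier arrivals. After a mistake this independence is lost. A version of
Lemma~\ref{lem:one} that tolerates a constant fraction of wrong decisions would
be a natural step toward beating \textsc{Ranking}.

\paragraph{Weighted versus unweighted.}
The lower bound of \(\pi^2/6\) uses weights. For unweighted graphs,
Theorem~\ref{thm:main} and Remark~\ref{rem:unweighted} place the optimal
constant between \((\ln2)/4\) and \(\pi^2/6\). We do not know whether weights
increase it.

\end{document}
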